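\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\pf{\noindent {\it Proof.} }
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\al}{al}

\begin{document}
\begin{center}
{\Large\bf Exchanging crossings and nestings of two edges\\[2pt]
in partitions by reversals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Kasraoui and Zeng proved that the set partitions of a given type admit an
involution which exchanges the numbers of crossings and nestings and preserves
the number of alignments. We give a short proof which uses no encoding of
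partitions. It repeats a single operation: cut the edges along a vertical line
and rejoin them in the opposite order. We then show that the original
involution is a product of these reversals.

\section{Introduction}

We draw a partition of $[n]=\{1,\ldots,n\}$ by placing the vertices
$1,\ldots,n$ on a line and joining each element $a$ to the next larger element
$b$ of its block, if there is one. The pair $(a,b)$ is an \emph{edge}, with
\emph{left endpoint} $a$ and \emph{right endpoint} $b$. A set of pairs $(a,b)$
with $1\le a<b\le n$ arises in this way, from a unique partition, exactly when
its left endpoints are distinct and its right endpoints are distinct.

Two edges $(a,b)$ and $(c,d)$ with $a<c$ form
\begin{itemize}
\item[(i)] a \emph{crossing} if $c<b<d$;
\item[(ii)] a \emph{nesting} if $d<b$;
\item[(iii)] an \emph{alignment} if $b\le c$.
\end{itemize}
Exactly one of these holds. Let $\cro(\pi)$, $\nes(\pi)$ and $\al(\pi)$ count
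the pairs of each kind in a partition $\pi$. For example,
$\pi=\{1,4\}-\{2,6\}-\{3,5,7\}$, drawn on the left of Figure~1, has three
crossings, one nesting and two alignments.

\begin{defn}
Let $L$ and $R$ be the sets of left and right endpoints of the edges of $\pi$.
The \emph{type} of $\pi$ records its openers $L\setminus R$, its closers
$R\setminus L$, its singletons $[n]\setminus(L\cup R)$ and its transients
$L\cap R$. We write $\Pi_n(\lambda)$ for the set of partitions of $[n]$ with
type $\lambda$.
\end{defn}
Fixing the type is thus the same as fixing $L$ and $R$.

For perfect matchings, de Sainte-Catherine~\cite{Sai} showed that $\cro$ and
$\nes$ are equidistributed (see also de M\'edicis and Viennot~\cite{DV}), and
Klazar and Noy showed that their joint distribution is symmetric
(see~\cite{Kl}). Our purpose is to give a simpler proof of the following
stronger result, the main theorem of~\cite{KZ}.

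\begin{thm}[Kasraoui and Zeng]\label{thm:main}
For every type $\lambda$, the set $\Pi_n(\lambda)$ has an involution $\varphi$
such that, for all $\pi\in\Pi_n(\lambda)$,
\begin{equation}\label{eq:main}
\cro(\varphi(\pi))=\nes(\pi),\qquad \nes(\varphi(\pi))=\cro(\pi),\qquad
\al(\varphi(\pi))=\al(\pi).
\end{equation}
\end{thm}

\begin{cor}
The polynomial $\sum_\pi p^{\cro(\pi)}q^{\nes(\pi)}t^{\al(\pi)}$ is symmetric
in $p$ and $q$, whether $\pi$ ranges over $\Pi_n(\lambda)$, over all partitions
of $[n]$, or over all perfect matchings of $[2n]$.
\end{cor}

The proof in~\cite{KZ} is the simplest earlier one that we know. It encodes a
partition by the ranks of certain vacant vertices in a sequence of partial
graphs, and builds a new partition from these ranks, one vertex at a time. One
must then check by induction that the construction can be carried out, and
express crossings and nestings in terms of the ranks. Encodings of this kind
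are also used by Kasraoui~\cite{Ka}, Rubey and Stump~\cite{RS} and
Deb~\cite{Deb}. Klazar~\cite{Kl} and Poznanovi\'c and Yan~\cite{PY} obtain
symmetric distributions by a longer route, through generating trees.

The proof below has no encoding, no reconstruction and no formula for either
statistic, and it treats the four kinds of vertices alike. It rests on one
observation: if the edges meeting a vertical line are cut and rejoined in the
opposite order, then crossings and nestings are exchanged among these edges,
while nothing changes on either side of the line. We move the line from left to
right. The argument does not yield the continued fractions of~\cite{KZ}, which
come from the encoding.

The closest precedent for this operation is due to Yen~\cite{Yen}. She uses one
reversal when all openers precede all closers, and three reversals when the
openers form two runs. Her aim is to exchange crossings and nestings of every
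size, and she does not treat general types. Our auxiliary statistics $f_x$ and
$g_x$ are instances of the mixed statistics of Chen, Wang, Yan and
Zhao~\cite{CWYZ}, who also pass from one statistic to the other in small steps,
drawing on the encoding of~\cite{Ka}. The sets of edges that we reverse
correspond to the rectangles used by Chen, Poznanovi\'c, Yan and
Yang~\cite{CPYY} to define a major index. What we add is the sweep of reversals
and the proof that it works for every type. That proof assumes no result from
the papers above.

Section~2 contains the whole proof of Theorem~\ref{thm:main}. Section~3 is a
supplement, which identifies the sweep with the involution of~\cite{KZ}.

\section{Proof of Theorem~\ref{thm:main}}

Let $x$ be a real number and $\pi\in\Pi_n(\lambda)$. List the edges $(a,b)$ of
$\pi$ with $a<x<b$ as $(a_1,b_1),\ldots,(a_k,b_k)$, where $a_1<\cdots<a_k$. The
\emph{reversal} $\rho_x$ replaces them by
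\[
(a_k,b_1),\ (a_{k-1},b_2),\ \ldots,\ (a_1,b_k)
\]
and keeps the other edges; see Figure~1. Every $a_i$ is less than every $b_j$,
and the same endpoints are used, so $\rho_x\pi\in\Pi_n(\lambda)$. Reversing
twice restores $\pi$, so $\rho_x$ is a bijection.

\begin{figure}[h]
\begin{center}
{\setlength{\unitlength}{1mm}
\newcommand{\verts}{\begin{picture}(0,0)
\put(-2,0){\line(1,0){46}}\multiput(0,0)(7,0){7}{\circle*{1.3}}
\multiput(17.5,-2)(0,2){7}{\line(0,1){1}}
\put(0,-4){\makebox(0,0){\small 1}}\put(7,-4){\makebox(0,0){\small 2}}
\put(14,-4){\makebox(0,0){\small 3}}\put(21,-4){\makebox(0,0){\small 4}}
\put(28,-4){\makebox(0,0){\small 5}}\put(35,-4){\makebox(0,0){\small 6}}
\put(42,-4){\makebox(0,0){\small 7}}
\end{picture}}
\begin{picture}(104,17)(0,-5)
\put(0,0){\verts}\put(62,0){\verts}
\qbezier(0,0)(10.5,14)(21,0)\qbezier(7,0)(21,18)(35,0)
\qbezier(14,0)(21,7)(28,0)\qbezier(28,0)(35,9)(42,0)
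\put(52,3){\makebox(0,0){$\longleftrightarrow$}}
\qbezier(62,0)(76,14)(90,0)\qbezier(69,0)(83,20)(97,0)
\qbezier(76,0)(79.5,6)(83,0)\qbezier(90,0)(97,9)(104,0)
\end{picture}}
\end{center}
\caption{\small The reversal $\rho_x$ at $x=7/2$}
\end{figure}

In a crossing or a nesting, the larger left endpoint $u$ is less than the
smaller right endpoint $v$. We say that the pair lies \emph{left of} $x$ if
$v\le x$, \emph{over} $x$ if $u<x<v$, and \emph{right of} $x$ if $x\le u$.

\begin{lem}\label{lem:rev}
The reversal $\rho_x$ exchanges the numbers of crossings and nestings over $x$.
It preserves both numbers left of $x$, and both numbers right of $x$.
\end{lem}

\pf The pairs over $x$ are the pairs of edges $(a_i,b_i)$. Two of these cross
if their left endpoints are in the same order as their right endpoints, and
nest otherwise. Reversing the order of the left endpoints exchanges the two
cases.

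A pair left of $x$ consists of an edge $(a,b)$ with $b\le x$ and an edge
$(c,d)$ with $c<b<d$. It is a crossing if $c>a$ and a nesting if $c<a$. View
$\rho_x$ as fixing the left endpoint of every edge and permuting right
endpoints greater than $x$. This affects none of the inequalities just written.
The pairs right of $x$ are the mirror image of this case, because $\rho_x$ can
equally be viewed as fixing every right endpoint and permuting left endpoints
less than $x$. \qed

Let $f_x(\pi)$ and $g_x(\pi)$ be the total numbers of the following pairs of
edges of $\pi$:
\[
\begin{array}{c|ccc}
 & \text{left of }x & \text{over }x & \text{right of }x\\ \hline
f_x & \text{nestings} & \text{crossings} & \text{crossings}\\
g_x & \text{nestings} & \text{nestings} & \text{crossings}
\end{array}
\]
By Lemma~\ref{lem:rev}, $\rho_x$ exchanges $f_x$ and $g_x$. Now let $j\in[n]$
and $x=j-\frac12$. As endpoints are integers, the same pairs lie left of $j-1$
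and left of $x$, so $f_{j-1}=f_x$. Likewise the same pairs lie right of $x$ and
right of $j$, so $g_x=g_j$. Therefore
\begin{equation}\label{eq:step}
f_{j-1}(\pi)=f_x(\pi)=g_x(\rho_x\pi)=g_j(\rho_x\pi)=f_j(\rho_j\rho_x\pi).
\end{equation}
Since $f_0=\cro$ and $f_n=\nes$, applying \eqref{eq:step} for $j=1,\ldots,n$
shows that the bijection
\[
\Phi=\rho_n\,\rho_{n-1/2}\cdots\rho_{3/2}\,\rho_1\,\rho_{1/2}
\]
satisfies $\cro(\pi)=\nes(\Phi\pi)$. Each reversal preserves the number of
edges and, by the lemma, the sum $\cro+\nes$. Hence also
$\nes(\pi)=\cro(\Phi\pi)$ and $\al(\pi)=\al(\Phi\pi)$.

Finally, let $\varphi(\pi)$ be $\Phi\pi$, $\pi$ or $\Phi^{-1}\pi$ according as
$\cro(\pi)-\nes(\pi)$ is positive, zero or negative. Since $\Phi$ and
$\Phi^{-1}$ negate this difference, $\varphi$ is an involution of
$\Pi_n(\lambda)$, and it satisfies \eqref{eq:main}. This proves
Theorem~\ref{thm:main}. \qed

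For the partition $\pi$ on the left of Figure~1, the reversals up to $\rho_3$
cancel in pairs. Writing $ab$ for the edge $(a,b)$, the remaining steps that
change something are
\begin{align*}
\{14,26,35,57\}
&\xrightarrow{\rho_{7/2}}\{15,26,34,57\}
 \xrightarrow{\ \rho_{4}\ }\{16,25,34,57\}\\
&\xrightarrow{\rho_{9/2}}\{15,26,34,57\}
 \xrightarrow{\rho_{11/2}}\{15,27,34,56\}.
\end{align*}
So $\Phi\pi=\{1,5,6\}-\{2,7\}-\{3,4\}$, which has one crossing, three nestings
and two alignments.

\section{Factorization of the Kasraoui--Zeng involution via reversals}

We recall the map of~\cite{KZ}. Fix a type, with endpoint sets $L$ and $R$, and
let $E_j$ be the set of edges $(a,b)$ of $\pi$ with $a<j\le b$. Its size
$l_j=|L\cap[j-1]|-|R\cap[j-1]|$ depends only on the type. For $j\in R$, order
$E_j$ by increasing left endpoints, and let $\gamma_j$ be the position of the
edge ending at $j$. The left endpoints of $E_j$ are the elements of
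$L\cap[j-1]$ not used by edges ending before $j$. Hence the numbers $\gamma_j$
determine the edges of $\pi$ one after another. The involution of Kasraoui and
Zeng replaces every $\gamma_j$ by $l_j+1-\gamma_j$.

\begin{prop}\label{prop:fact}
If $j\in[n]\setminus R$, then $\rho_j\rho_{j-1/2}$ is the identity. If
$j\in R$, it replaces $\gamma_j$ by $l_j+1-\gamma_j$ and preserves every other
$\gamma_i$. Consequently $\Phi$ is the Kasraoui--Zeng involution.
\end{prop}

\pf Name each edge by its right endpoint, so that reversals move only left
endpoints. The map $\rho_{j-1/2}$ reverses $E_j$, and $\rho_j$ then reverses
the edges of $E_j$ that do not end at $j$. If $j\notin R$, the two maps cancel.

Suppose $j\in R$. The edge ending at $j$ moves to position $l_j+1-\gamma_j$.
The other edges of $E_j$ are reversed twice, so they keep their relative order,
and they still start before $j$. For $i>j$, the set $E_i$ consists of some of
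these edges, followed by edges which start at or after $j$ and do not move.
Thus $\gamma_i$ is unchanged. For $i<j$, the number $\gamma_i$ is determined by
the type and the edges ending at or before $i$, and these do not move. \qed

\begin{rmk}
By Proposition~\ref{prop:fact}, $\Phi$ is itself an involution, so one may also
take $\varphi=\Phi$ in Theorem~\ref{thm:main}.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{CPYY} W.~Y.~C. Chen, S. Poznanovi\'c, C.~H. Yan and A.~L.~B. Yang,
\emph{Major index for 01-fillings of moon polyominoes}, arXiv:0902.3637.

\bibitem{CWYZ} W.~Y.~C. Chen, A.~Y.~Z. Wang, C.~H. Yan and A.~F.~Y. Zhao,
\emph{Mixed statistics on 01-fillings of moon polyominoes}, arXiv:0908.0073.

\bibitem{Deb} B. Deb, \emph{Cyclic sieving phenomena via combinatorics of
continued fractions}, arXiv:2508.13709.

\bibitem{Ka} A. Kasraoui, \emph{Increasing and decreasing sequences of length
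two in 01-fillings of moon polyominoes}, arXiv:0812.0799.

\bibitem{KZ} A. Kasraoui and J. Zeng, \emph{Distribution of crossings, nestings
and alignments of two edges in matchings and partitions}, Electron. J. Combin.
13 (2006), \#R33; arXiv:math/0601081.

\bibitem{Kl} M. Klazar, \emph{On identities concerning the numbers of crossings
and nestings of two edges in matchings}, SIAM J. Discrete Math. 20 (2006),
960--976; arXiv:math/0503012.

\bibitem{DV} A. de M\'edicis and X.~G. Viennot, \emph{Moments des
$q$-polyn\^omes de Laguerre et la bijection de Foata--Zeilberger}, Adv. in
Appl. Math. 15 (1994), 262--304.

\bibitem{PY} S. Poznanovi\'c and C.~H. Yan, \emph{Crossings and nestings of two
edges in set partitions}, arXiv:0710.1816.

\bibitem{RS} M. Rubey and C. Stump, \emph{Crossings and nestings in set
partitions of classical types}, arXiv:0904.1097.

\bibitem{Sai} M. de Sainte-Catherine, \emph{Couplages et Pfaffiens en
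combinatoire, physique et informatique}, thesis, Universit\'e Bordeaux~I, 1983.

\bibitem{Yen} L. Yen, \emph{A bijection for crossings and nestings},
arXiv:1209.3082.

\end{thebibliography}

\end{document}
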